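\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,dsfont}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\E}[1]{\mathbb{E}\!\left(#1\right)}
\renewcommand{\P}[1]{\mathbb{P}\!\left(#1\right)}
\newcommand{\avgI}[1]{\mathbb{I}\!\left(#1\right)}
\newcommand{\avgH}[1]{\mathbb{H}\!\left(#1\right)}
\newcommand{\eqdef}{\triangleq}
\newcommand{\intseq}[2]{\llbracket #1,#2\rrbracket}
\newcommand{\indic}[1]{\mathds{1}\!\left\{#1\right\}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\hS}{\widehat{S}}
\newcommand{\hD}{\widehat{D}}
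\newcommand{\hL}{\widehat{L}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title{A Short Rateless Proof of Secret Communication\\ at the Hindsight Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A wiretap channel is considered whose state is set by an adversary and monitored, strictly causally and through noise, by the transmitter. Tahmasbi, Bloch, and Yener stated that a single sequence of codes approaches, for every sequence of actions, the secrecy rate associated with the empirical frequency of those actions. A short and self-contained proof of this theorem is given. Packets of fixed size are sent ratelessly, and a prefix of each packet pads the message bits in the next one. Every quantity that must be learned is made affine in the state, so that reliability, strong secrecy, and rate all follow from one martingale estimate. The only external tool is the Azuma--Hoeffding inequality. An example also shows that the converse stated alongside the theorem does not hold in general.
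\end{abstract}

\section{Introduction}
\label{sec:introduction}

The wiretap codes of Wyner~\cite{Wyner1975} and of Csisz\'ar and K\"orner~\cite{Csiszar1978} are designed for a known eavesdropper. Arbitrarily varying wiretap channels~\cite{Bjelakovic2012,Goldfeld2016} relax this assumption by handing the channel state to an adversary. The rate must then be set for the least favorable actions allowed, whether or not they occur.

When only reliability is required, feedback removes the need to plan for the worst case. Building on rateless codes~\cite{Shulman2003}, Eswaran \emph{et al.}~\cite{Eswaran2010} send each packet until randomly placed pilots indicate that it can be decoded, and thereby attain the mutual information of the time-averaged channel. Lomnitz and Feder~\cite{Lomnitz2013} attain the capacity of that channel by also adapting the input distribution with exponential weights. Separately, work on fading channels has used retransmission protocols for secrecy~\cite{AbdelLatif2009,Basciftci2013}. In~\cite{Basciftci2013}, a delivered packet contributes its size minus the information that the eavesdropper accumulated about it.

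Tahmasbi, Bloch, and Yener~\cite{TBY} brought learning to the adversarial wiretap channel. Their main theorem asserts that a transmitter who monitors the state can approach the secrecy rate $C(\alpha)$ of the type-constrained channel without knowing the type $\alpha$ in advance. Their proof, the only one we know of, comprises ten lemmas and four corollaries. It works with sub-blocks of fixed length, which the receiver cannot decode on their own. It therefore uses a universal list decoder analyzed by the method of types, repetition of bits across sub-blocks, and backward decoding. A doubly exponential layered secrecy bound, the removal of an oracle, and a regret theorem for adversarial bandits complete the argument.

We prove the same theorem without any of these tools. Two choices make this possible.
\begin{itemize}
\item \emph{We fix the size of a packet and let its duration vary.} Each completed packet is decoded on its own, and nothing is repeated. The packets are then exactly independent, and the leakage of the whole chain is bounded by a sum of single-packet leakages.
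\item \emph{We replace the receiver's mutual information by the mean of a decoding metric.} This mean is affine in the state, so an unbiased estimate of each individual state is all that is needed. One martingale bound covers the channel noise, the estimation error, and the adaptation of the input. It holds on all time intervals at once, so packet durations need no analysis.
\end{itemize}

Most ingredients have precedents. From~\cite{TBY} we keep the central idea of deciding afterwards which bits form a key, the one-time pad in the following sub-block, the reduction to finitely many input distributions, and the terminal sub-block carrying control information. Rateless rounds with random pilots come from~\cite{Eswaran2010}, and their combination with exponential weights~\cite{Freund1997} from~\cite{Lomnitz2013}. Decoding metrics with a unit exponential moment are familiar from mismatched decoding~\cite{Merhav1994} and from~\cite{Lomnitz2012}. The single-packet leakage bound is the Jensen argument of Hou and Kramer~\cite{Hou2013}, see also~\cite{Hayashi2006}, and the last step is Ahlswede's elimination technique~\cite{Ahlswede1978}. Our contribution is the way these are assembled; each of these steps is proved below.

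Section~\ref{sec:problem} recalls the model and states the results. Section~\ref{sec:achievability} proves the main theorem. Section~\ref{sec:converse} explains why we do not also reprove the converse of~\cite{TBY}: it admits a counterexample. Section~\ref{sec:discussion} concludes.

\section{Problem Formulation and Main Results}
\label{sec:problem}

\subsection{Notation}
Logarithms are in base $2$, except for $\ln$, and $h(\cdot)$ is the binary entropy function. We write $\intseq{a}{b}$ for the set of integers from $a$ to $b$, and $\alpha(\bs)$ for the fraction of ones in a binary sequence $\bs$. For a real sequence $(G_i)$ and a set of times $\calI$, we put $G(\calI)\eqdef\sum_{i\in\calI}G_i$. The Azuma--Hoeffding inequality~\cite{Hoeffding1963,Azuma1967} states that martingale differences $M_1,\dots,M_n$ with $|M_i|\leq a$ satisfy, for all $t>0$,
\begin{align}
\label{eq:azuma}
\P{|M_1+\dots+M_n|\geq t}\leq 2\exp\left(-\frac{t^2}{2na^2}\right).
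\end{align}

\subsection{Problem Formulation and Main Results}
The model is that of~\cite{TBY}. All alphabets are finite. The adversary fixes a sequence $\bs\in\{0,1\}^N$ unknown to the legitimate parties. At time $i$, a known memoryless channel with input $X_i$ and state $s_i$ delivers $Y_i$ to the receiver, $Z_i$ to the adversary, and $\overline{X}_i$ to the transmitter. Two assumptions are made.
\begin{itemize}
\item[(A1)] The monitoring channel depends on the state. Thus, for some letters $x_0$ and $\overline{x}_0$, the numbers $p_s\eqdef W_{\overline{X}|XS}(\overline{x}_0|x_0,s)$ satisfy $p_0\neq p_1$.
\item[(A2)] The arbitrarily varying channel $W_{Y|XS}$ has positive capacity with common randomness. Thus, for some $R_0>0$, there are codes with common randomness that carry $\lfloor R_0k\rfloor$ bits in $k$ channel uses, with error probability at most $\epsilon_k\to0$ for every state sequence. We may take this bound to hold for every message, by first adding a shared uniform string to the message.
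\end{itemize}
In~\cite{TBY} the three outputs are also assumed conditionally independent given the input and the state. We do not need this.

In an $(N,K)$ code $\calC$, the transmitter holds $K$ uniform bits $\bW$ and shares an independent random variable $Q$ with the receiver. It chooses $X_i$ from $\bW$, $Q$, $\overline{X}_1,\dots,\overline{X}_{i-1}$, and private randomness. At the end it declares a number $\psi(\overline{\mathbf{X}},Q)\in\intseq{0}{K}$ of delivered bits. From $(\bY,Q)$, the receiver computes estimates of $\psi$ and $\bW$. The probability that it gets $\psi$ or one of the first $\psi$ bits wrong is $P_e(\calC|\bs)$. The leakage $\mathtt{S}(\calC|\bs)\eqdef\avgI{\bW;\bZ|\bs}$ concerns all $K$ bits.

\begin{definition}
Codes $\{\calC_N\}_{N\geq1}$ achieve the rate $R$ for the actions $\{\bs_N\}_{N\geq1}$ if each of $\avgH{Q_N}/N$, $P_e(\calC_N|\bs_N)$, $\mathtt{S}(\calC_N|\bs_N)$, and $\P{\psi_N/N\leq R\,|\,\bs_N}$ tends to zero.
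\end{definition}

For $\alpha\in[0,1]$, let
\begin{align}
C(\alpha)\eqdef\sup_{P_{UX}}\left(\avgI{U;Y}-\avgI{U;Z|S}\right),
\end{align}
where $U$ has a finite alphabet and $S$ is Bernoulli$(\alpha)$ and independent of $(U,X)$.

\begin{theorem}[Achievability]
\label{thm:achv}
Let $\zeta>0$. There is one sequence of $(N,K_N)$ codes $\{\calC_N\}_{N\geq1}$ that achieves the rate $C(\alpha)-\zeta$ whenever $\alpha\in[0,1]$ and $\alpha(\bs_N)\to\alpha$. Moreover, $\avgH{Q_N}\leq6\log N$, and both $P_e(\calC_N|\bs)$ and $\avgI{\bW;\bZ|Q_N,\bs}$ vanish uniformly in $\bs\in\{0,1\}^N$.
\end{theorem}

\begin{theorem}[Failure of the converse]
\label{thm:converse}
There is a channel satisfying all the assumptions above, including conditional independence, for which $C(\alpha)\leq1-h(\alpha)$ and yet one sequence of codes achieves every rate $R<1$ for all actions.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:achv} contains the main theorem of~\cite[Theorem 1]{TBY}, which is stated for $0<\alpha<1$. Theorem~\ref{thm:converse} contradicts~\cite[Theorem 2]{TBY}, according to which no rate above $C(\alpha)$ is achievable for all actions of limiting type $\alpha$. All references to~\cite{TBY} are to its arXiv version.
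\end{remark}

\section{Proof of Theorem~\ref{thm:achv}: Achievability Scheme}
\label{sec:achievability}

We first outline the scheme. The transmitter sends packets of $k$ uniform bits with a random codebook. From occasional pilots, it keeps two running estimates: the decoding score of the current packet at the receiver, and the information about that packet at the adversary. The packet ends when the first estimate slightly exceeds $k$. At that point, roughly $k$ minus the second estimate of its bits are secret, and they pad message bits in the next packet. The pilot observations are sent at the very end, so that the receiver can retrace the transmitter's decisions. We allow unlimited common randomness until Section~\ref{sec:reduce}.

\subsection{Input Distribution Selection}
\label{sec:modes}
A \emph{mode} is a distribution $P_{UX}$, with $P_U$ of full support, together with a real-valued function $d(u,y)$ such that
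\begin{align}
\label{eq:metric}
\sum_u P_U(u)\,2^{d(u,y)}\leq1\quad\text{for all }y.
\end{align}
For $s\in\{0,1\}$, put
\begin{align}
\delta(s)\eqdef\E{d(U,Y)\,|\,S=s},\qquad \lambda(s)\eqdef\avgI{U;Z|S=s},\qquad g(s)\eqdef\delta(s)-\lambda(s),
\end{align}
and extend these three functions \emph{affinely} to all real $s$.

\begin{lemma}
\label{lm:modes}
There are finitely many modes $(P^v_{UX},d_v)$, $v\in\intseq{1}{\nu}$, such that $g^*(\alpha)\eqdef\max_v g_v(\alpha)>C(\alpha)-\zeta/2$ for all $\alpha\in[0,1]$.
\end{lemma}
\begin{proof}
Fix $\alpha$, and choose $P_{UX}$ within $\zeta/4$ of the supremum defining $C(\alpha)$. For $0<t<1$, set
\begin{align}
d(u,y)\eqdef\log\left((1-t)\frac{P_{Y|U}(y|u)}{P_Y(y)}+t\right),
\end{align}
reading the ratio as $1$ if $P_Y(y)=0$. Then \eqref{eq:metric} holds and $\delta(\alpha)\geq\avgI{U;Y}+\log(1-t)$, while $\lambda(\alpha)=\avgI{U;Z|S}$. For small $t$, this mode satisfies $g(\alpha)>C(\alpha)-\zeta/2$. The function $C$ is a bounded supremum of convex functions, so it is convex and hence upper semicontinuous on $[0,1]$. The strict inequality therefore persists near $\alpha$, and compactness yields a finite family.
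\end{proof}

We fix these modes. Constants, including those in $O(\cdot)$, depend only on the channel and the modes, and $N$ is taken large. The parameters of the scheme are
\begin{align}
\eta\eqdef N^{-1/5},\qquad \Delta\eqdef N^{3/4},\qquad k\eqdef\lceil N^{7/8}\rceil,\qquad n\eqdef N-k,\qquad K\eqdef Nk.
\end{align}

\subsection{Estimation of the Adversary's Actions}
\label{sec:estimation}
At time $i\in\intseq{1}{n}$, the transmitter has state estimates $\hS_1,\dots,\hS_{i-1}$ and forms the distribution
\begin{align}
\pi_i(v)\propto\exp\left(\frac1\Delta\sum_{t<i}g_v(\hS_t)\right),\qquad v\in\intseq{1}{\nu}.
\end{align}
Using a fresh shared uniform variable $\Theta_i\in[0,1]$, it draws $V_i$, equal to $0$ with probability $\eta$ and to $v\geq1$ with probability $(1-\eta)\pi_i(v)$. If $V_i\geq1$, then $i$ is a \emph{data time} and $\hS_i\eqdef0$. If $V_i=0$, then $i$ is a \emph{pilot time}: the transmitter sends $x_0$, records the \emph{pilot bit} $\indic{\overline{X}_i=\overline{x}_0}$, and sets
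\begin{align}
\hS_i\eqdef\frac{\indic{\overline{X}_i=\overline{x}_0}-p_0}{\eta\,(p_1-p_0)}.
\end{align}
Given the past, $\hS_i$ has mean $s_i$. In both cases the transmitter computes
\begin{align}
\hD_i\eqdef(1-\eta)\sum_v\pi_i(v)\,\delta_v(\hS_i),\qquad \hL_i\eqdef(1-\eta)\sum_v\pi_i(v)\,\lambda_v(\hS_i).
\end{align}
For a constant $c$, all of $|\hS_i|$, $|\hD_i|$, $|\hL_i|$, and $|g_v(\hS_i)|$ are at most $c/\eta$.

\begin{lemma}
\label{lm:regret}
For every mode $v$ and every outcome, $\sum_{i=1}^n(\hD_i-\hL_i)\geq(1-\eta)\sum_{i=1}^ng_v(\hS_i)-O(\Delta)$.
\end{lemma}
\begin{proof}
Let $\gamma_{i,v}\eqdef g_v(\hS_i)/\Delta$, so that $|\gamma_{i,v}|\leq c/(\eta\Delta)\leq1$, and let $\Phi_i\eqdef\sum_w\exp(\sum_{t\leq i}\gamma_{t,w})$. Then $\Phi_0=\nu$ and $\Phi_i/\Phi_{i-1}=\sum_w\pi_i(w)e^{\gamma_{i,w}}$. Using $e^x\leq1+x+x^2$ for $|x|\leq1$, and then $\ln(1+x)\leq x$, we get
\begin{align}
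\sum_{i=1}^n\gamma_{i,v}\leq\ln\Phi_n\leq\ln\nu+\sum_{i=1}^n\sum_w\pi_i(w)\gamma_{i,w}+\frac{c^2N}{(\eta\Delta)^2}.
\end{align}
The last term equals $c^2N^{-1/10}$. Multiplying by $(1-\eta)\Delta$ gives the claim.
\end{proof}

\subsection{Formal Description and Analysis of the Rateless Coding Scheme}
\label{sec:scheme}

\subsubsection{Encoding}
The parties share a codebook $F$ of independent symbols $F_i^v(\ba)\sim P_U^v$, indexed by $i\in\intseq{1}{n}$, $v\in\intseq{1}{\nu}$, and $\ba\in\{0,1\}^k$.

The times $\intseq{1}{n}$ are cut into consecutive intervals, called sub-blocks. The current sub-block closes as soon as the sum of $\hD_i$ over it reaches $k+3\Delta$. This produces closed sub-blocks $\calI^1,\dots,\calI^B$ and a possibly empty remainder $\calI^{B+1}$. Let $\calJ^b$ be the set of data times in $\calI^b$. For $b\leq B$, let $m^b$ be the largest integer in $\intseq{1}{k}$ satisfying
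\begin{align}
\label{eq:key-length}
m^b\leq k-\hL(\calI^b)-3\Delta,
\end{align}
with $m^b\eqdef0$ if there is none.

Sub-block $b$ carries a packet $\bA^b\in\{0,1\}^k$. At time $i\in\calJ^b$, the transmitter sets $U_i\eqdef F_i^{V_i}(\bA^b)$ and draws $X_i$ from $P^{V_i}_{X|U}(\cdot|U_i)$. The first packet consists of private uniform bits. When sub-block $b$ closes, let $\overline{\bA}^b$ be the first $m^b$ bits of $\bA^b$, let $\bW^b$ be the next $m^b$ unused message bits, and put
\begin{align}
\label{eq:chain}
\bA^{b+1}\eqdef\left(\overline{\bA}^b\oplus\bW^b,\ \ k-m^b\text{ fresh private uniform bits}\right).
\end{align}
Since $B\leq N$, the $K$ message bits never run out.

In the last $k$ channel uses, the transmitter sends the list of pilot bits, padded or truncated to length $\lfloor R_0k\rfloor$, with the code of (A2). It declares $\psi\eqdef\sum_{b<B}m^b$. The common randomness $Q$ consists of $F$, the $\Theta_i$, and the randomness of this terminal code.

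\subsubsection{Decoding}
The receiver first decodes the list. With the list and the $\Theta_i$, it recomputes in order all the $V_i$, the sub-blocks, the $m^b$, and $\psi$. For $b\leq B$, it estimates $\bA^b$ by a maximizer of
\begin{align}
\sigma^b(\ba)\eqdef\sum_{i\in\calJ^b}d_{V_i}\!\left(F_i^{V_i}(\ba),Y_i\right).
\end{align}
For $b<B$, it reads $\bW^b$ from the first $m^b$ bits of its estimate of $\bA^b\oplus\bA^{b+1}$.

\subsubsection{Independence and Concentration}
Fix $\bs$; all bounds below are uniform in $\bs$. Let $\Gamma$ collect the $\Theta_i$, the randomness of the terminal code, and all channel outputs at the pilot times and in the last $k$ channel uses. It determines the $V_i$, the sub-blocks, and the $m^b$. The process generating $\Gamma$ never consults the message, the codebook, the private randomness, or an output at a data time. Hence $\Gamma$ is independent of the first three, and conditioning on it does not change the channel law at data times. Furthermore, given $\Gamma$, the packet in~\eqref{eq:chain} is uniform and independent of $F$ and of the earlier packets, because it uses $k$ previously unused uniform bits. Writing $F^b$, $\bY^b$, and $\bZ^b$ for the codebook symbols and outputs at times in $\calJ^b$, we obtain the following property.
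\begin{itemize}
\item[(P)] Given $\Gamma$, the tuples $(\bA^b,F^b,\bY^b,\bZ^b)$, $b\in\intseq{1}{B+1}$, are independent. In each of them, a uniform packet is sent over a memoryless channel with an independent random codebook.
\end{itemize}

Let $P^v(z|u,s)$ and $P^v(z|s)$ denote the laws of the adversary's output under mode $v$. At data times, define
\begin{align}
D_i\eqdef d_{V_i}(U_i,Y_i),\qquad L_i\eqdef\log\frac{P^{V_i}(Z_i|U_i,s_i)}{P^{V_i}(Z_i|s_i)},
\end{align}
and at pilot times let $D_i\eqdef L_i\eqdef0$. Almost surely these take values in a fixed finite set, so we may assume $|D_i|,|L_i|\leq c$.

\begin{lemma}
\label{lm:concentration}
Let $\calE$ be the event that every interval $\calI\subseteq\intseq{1}{n}$ satisfies
\begin{align}
|D(\calI)-\hD(\calI)|\leq2\Delta,\qquad |L(\calI)-\hL(\calI)|\leq2\Delta,\qquad \hL(\calI)\geq-\Delta,\qquad |\hS(\calI)-s(\calI)|\leq\Delta.
\end{align}
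Then $\P{\calE^c}\leq10N^2\exp\left(-N^{1/10}/(8c^2)\right)$.
\end{lemma}
\begin{proof}
Condition on the message, the private packet bits, and all draws, codebook symbols, inputs, and outputs of times before $i$. This fixes $\pi_i$ and the current packet, but not $\Theta_i$ or the codebook symbols of time $i$. If $V_i=v\geq1$, then $(U_i,X_i)$ therefore has law $P^v_{UX}$. Since $\hS_i$ has mean $s_i$ and $\delta_v,\lambda_v$ are affine,
\begin{align}
D_i\text{ and }\hD_i&\text{ both have conditional mean }(1-\eta)\textstyle\sum_v\pi_i(v)\delta_v(s_i),\\
L_i\text{ and }\hL_i&\text{ both have conditional mean }(1-\eta)\textstyle\sum_v\pi_i(v)\lambda_v(s_i)\geq0.
\end{align}
Subtracting the conditional means from $D_i,\hD_i,L_i,\hL_i,\hS_i$ gives five martingale difference sequences bounded by $2c/\eta$. If each sums to at most $\Delta$ in absolute value on every interval, then $\calE$ occurs. Apply~\eqref{eq:azuma} to the five sequences and the at most $N^2$ intervals, and note that $\eta^2\Delta^2/N=N^{1/10}$.
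\end{proof}

\subsubsection{Reliability Analysis}
The expected number of pilots is at most $\eta N$. By Markov's inequality and (A2), the receiver obtains all pilot bits except with probability $\eta N/(R_0k)+\epsilon_k$. It remains to analyze a decoder that is given the true list.

On $\calE$, the true packet scores $\sigma^b(\bA^b)=D(\calI^b)\geq k+\Delta$ for every $b\leq B$. Given $\Gamma$, $\bA^b$, and $\bY^b$, the codeword of any $\ba\neq\bA^b$ still has independent symbols with laws $P_U^{V_i}$, by (P). By~\eqref{eq:metric}, $2^{\sigma^b(\ba)}$ then has mean at most $1$, so $\sigma^b(\ba)\geq k+\Delta$ has probability at most $2^{-k-\Delta}$. There are at most $2^k$ such words in each of at most $N$ sub-blocks, and hence
\begin{align}
\label{eq:reliability}
P_e(\calC|\bs)\leq\frac{\eta N}{R_0k}+\epsilon_k+\P{\calE^c}+N2^{-\Delta}\longrightarrow0.
\end{align}

\subsubsection{Secrecy Analysis}
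We reveal $\Gamma$ and $F$ to the adversary. They determine $Q$ and are independent of $\bW$, so $\avgI{\bW;\bZ|Q}\leq\avgI{\bW;\bZ|F,\Gamma}$. In the next two displays, the value of $\Gamma$ is fixed. Only the $\bZ^b$ then remain random in $\bZ$, and the unused message bits are independent of everything else. Therefore,
\begin{align}
\avgI{\bW;\bZ|F}
&\stackrel{(a)}{=}\sum_{b=1}^B\left[m^b-\avgH{\bW^b\,\middle|\,\bZ,F,\bW^{b+1},\dots,\bW^B}\right]\nonumber\\
&\stackrel{(b)}{\leq}\sum_{b=1}^B\left[m^b-\avgH{\overline{\bA}^b\,\middle|\,\bZ,F,\bA^{b+1},\dots,\bA^{B+1}}\right]
\stackrel{(c)}{=}\sum_{b=1}^B\avgI{\overline{\bA}^b;\bZ^b\,\middle|\,F^b}.
\label{eq:telescope}
\end{align}
Here $(a)$ is the chain rule. Step $(b)$ holds because, by~\eqref{eq:chain}, the later packets determine $\bW^{b+1},\dots,\bW^B$ and $\bW^b\oplus\overline{\bA}^b$. Step $(c)$ follows from (P).

To bound one term, let
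\[
\rho(\ba)\eqdef\prod_{i\in\calJ^b}\frac{P^{V_i}(Z_i|F_i^{V_i}(\ba),s_i)}{P^{V_i}(Z_i|s_i)}.
\]
Then $\rho(\bA^b)=2^{L(\calI^b)}$. Given $\bA^b$, its codeword, and $\bZ^b$, every other $\rho(\ba)$ has mean $1$. Consequently,
\begin{align}
\label{eq:one-packet}
\avgI{\overline{\bA}^b;\bZ^b\,\middle|\,F^b}
\stackrel{(a)}{\leq}\E{\log\Bigg(2^{m^b-k}\sum_{\ba\text{ with prefix }\overline{\bA}^b}\rho(\ba)\Bigg)}
\stackrel{(b)}{\leq}\E{\log\left(1+2^{L(\calI^b)+m^b-k}\right)}.
\end{align}
In $(a)$ we replaced the law of $\bZ^b$ given $F^b$, in the denominator of the mutual information, by $\prod_{i\in\calJ^b}P^{V_i}(\cdot|s_i)$; this adds a nonnegative divergence. Step $(b)$ is Jensen's inequality over the $2^{k-m^b}-1$ other codewords.

Terms with $m^b=0$ vanish in~\eqref{eq:telescope}. For the others, \eqref{eq:key-length} gives $L(\calI^b)+m^b-k\leq-\Delta$ on $\calE$, while the last logarithm in~\eqref{eq:one-packet} is always at most $1+c|\calI^b|$. Summing over $b$, averaging over $\Gamma$, and using Lemma~\ref{lm:concentration}, we obtain
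\begin{align}
\label{eq:secrecy}
\avgI{\bW;\bZ|Q,\bs}\leq2N2^{-\Delta}+(c+1)N\,\P{\calE^c}\longrightarrow0.
\end{align}

\subsubsection{Rate Analysis}
Assume that $\calE$ occurs. For every $b\leq B+1$, the closing rule gives $\hD(\calI^b)\leq k+3\Delta+c/\eta\leq k+4\Delta$. Also $\hL(\calI^b)\geq-\Delta$, so $\hD(\calI^b)-\hL(\calI^b)\leq k+5\Delta$, and the right-hand side of~\eqref{eq:key-length} is at most $k$. Thus, for $b\leq B$,
\begin{align}
m^b\geq k-\hL(\calI^b)-3\Delta-1\geq\hD(\calI^b)-\hL(\calI^b)-8\Delta.
\end{align}
Since at most two sub-blocks are left out of $\psi$,
\begin{align}
\psi\geq\sum_{i=1}^n(\hD_i-\hL_i)-8\Delta B-2(k+5\Delta).
\end{align}
Moreover, $Bk\leq\hD(\calI^1\cup\dots\cup\calI^B)\leq cN+2\Delta$, so $\Delta B=O(N^{7/8})$. Finally, $g_v$ is affine and $\sum_{i\leq n}\hS_i$ is within $\Delta+k$ of $N\alpha(\bs)$, so $\sum_{i\leq n}g_v(\hS_i)\geq Ng_v(\alpha(\bs))-O(k)$. Applying Lemma~\ref{lm:regret} to the best mode, we conclude that on $\calE$
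\begin{align}
\label{eq:rate}
\frac{\psi}{N}\geq g^*(\alpha(\bs))-O(N^{-1/8}).
\end{align}

\subsection{Reducing Common Randomness}
\label{sec:reduce}
For a value $q$ of $Q$, let
\begin{align}
f(\bs,q)\eqdef P_e(\calC|\bs,q)+\avgI{\bW;\bZ|\bs,q}+\P{\frac\psi N\leq g^*(\alpha(\bs))-\frac\zeta4\,\middle|\,\bs,q}.
\end{align}
Then $0\leq f\leq K+2\leq N^2$. By~\eqref{eq:reliability}, \eqref{eq:secrecy}, \eqref{eq:rate}, and Lemma~\ref{lm:concentration}, we have $\beta_N\eqdef\max_{\bs}\E{f(\bs,Q)}\to0$. Draw $N^6$ independent copies of $Q$. For each $\bs$, inequality~\eqref{eq:azuma} shows that the average of $f(\bs,\cdot)$ over these copies exceeds $\beta_N+2/\sqrt N$ with probability at most $2e^{-2N}$. Since $2^N\cdot2e^{-2N}<1$, some choice of $N^6$ values has average at most $\beta_N+2/\sqrt N$ for all $\bs$ simultaneously. Let $\calC_N$ use one of these values, selected by a uniform shared index $Q_N$.

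Then $\avgH{Q_N}=6\log N$, and the error probability and $\avgI{\bW;\bZ|Q_N,\bs}$ vanish uniformly in $\bs$. The latter bounds $\mathtt{S}(\calC_N|\bs)$, because $\bW$ and $Q_N$ are independent. If $\alpha(\bs_N)\to\alpha$, then Lemma~\ref{lm:modes} and the continuity of $g^*$ give $g^*(\alpha(\bs_N))-\zeta/4>C(\alpha)-\zeta$ for large $N$. Hence $\P{\psi_N/N\leq C(\alpha)-\zeta\,|\,\bs_N}\to0$, which proves Theorem~\ref{thm:achv}.\hfill$\blacksquare$

\begin{remark}
The rateless structure also avoids a difficulty in the original argument. In the notation of~\cite{TBY}, sub-block $b$ repeats $u^b$ bits of the preceding sub-block, of which only $m^b$ are known to be secret. If the preceding sub-block favored the adversary, then $u^b>m^b$, and the Markov chain used in the proof of~\cite[Lemma 4]{TBY} need not hold. Here, such a sub-block merely produces an empty key.
\end{remark}

\section{Proof of Theorem~\ref{thm:converse}: A Counterexample to the Converse}
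\label{sec:converse}
Let the input be a pair of bits $X=(X',X'')$, and let
\begin{align}
Y=(X',\,X''\oplus S),\qquad Z=X',\qquad \overline{X}=S.
\end{align}
The outputs are functions of $(X,S)$, so they are conditionally independent. Assumption (A1) is clear, and (A2) holds because $X'$ is received without noise. For any $P_{UX}$,
\begin{align}
\avgI{U;Y}-\avgI{U;Z|S}=\avgI{U;X''\oplus S\,|\,X'}\leq1-\avgH{X''\oplus S\,|\,U,X}=1-h(\alpha),
\end{align}
so $C(\alpha)\leq1-h(\alpha)$.

Now take $K=N$, use no common randomness, and send $X_i=(\overline{X}_{i-1},W_i)$, where $\overline{X}_0\eqdef0$. The receiver sees $W_i\oplus s_i$ at time $i$ and $s_i$ at time $i+1$, so it recovers $\psi=N-1$ bits without error. The adversary sees $(0,s_1,\dots,s_{N-1})$, which does not depend on $\bW$. Every rate $R<1$ is therefore achieved for all actions.\hfill$\blacksquare$

\begin{remark}
The auxiliary variables in~\cite[Section IV]{TBY} contain the adversary's future outputs. Through the feedback, these can depend on the present state, as $Z_{i+1}=s_i$ does above. This breaks the Markov chain asserted there. That describing past states to a receiver can be useful is known from multiple-access channels~\cite{Lapidoth2013}.
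\end{remark}

\section{Discussion and Conclusion}
\label{sec:discussion}
The hindsight rate $C(\alpha)$ is attained by a chain of independent rateless packets, and the analysis reduces to comparing two running sums with their estimates. The proof uses neither conditional independence of the outputs nor secrecy of the common randomness. We have not optimized the exponents or the speed of convergence.

By Theorem~\ref{thm:converse}, monitoring can do more than compensate for not knowing $\alpha$: it may also help the receiver undo the adversary's actions. We do not determine the largest achievable rate in this model.

\begin{thebibliography}{99}
\bibitem{Wyner1975}
A.~D. Wyner, ``The wire-tap channel,'' \emph{Bell Syst. Tech. J.}, vol.~54, no.~8, pp. 1355--1387, 1975.

\bibitem{Csiszar1978}
I.~Csisz\'ar and J.~K\"orner, ``Broadcast channels with confidential messages,'' \emph{IEEE Trans. Inf. Theory}, vol.~24, no.~3, pp. 339--348, 1978.

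\bibitem{Bjelakovic2012}
I.~Bjelakovi\'c, H.~Boche, and J.~Sommerfeld, ``Capacity results for arbitrarily varying wiretap channels,'' arXiv:1209.5213, 2012.

\bibitem{Goldfeld2016}
Z.~Goldfeld, P.~Cuff, and H.~H. Permuter, ``Arbitrarily varying wiretap channels with type constrained states,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~12, pp. 7216--7244, 2016.

\bibitem{Shulman2003}
N.~Shulman, ``Communication over an unknown channel via common broadcasting,'' Ph.D. dissertation, Tel Aviv University, 2003.

\bibitem{Eswaran2010}
K.~Eswaran, A.~D. Sarwate, A.~Sahai, and M.~Gastpar, ``Zero-rate feedback can achieve the empirical capacity,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~1, pp. 25--39, 2010.

\bibitem{Lomnitz2013}
Y.~Lomnitz and M.~Feder, ``Universal communication over arbitrarily varying channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~6, pp. 3720--3752, 2013.

\bibitem{AbdelLatif2009}
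M.~Abdel Latif, A.~Sultan, and H.~El Gamal, ``Keys through ARQ,'' arXiv:0908.0014, 2009.

\bibitem{Basciftci2013}
Y.~O. Basciftci, O.~Gungor, C.~E. Koksal, and F.~Ozguner, ``On the secrecy capacity of block fading channels with a hybrid adversary,'' arXiv:1312.0060, 2013.

\bibitem{TBY}
M.~Tahmasbi, M.~R. Bloch, and A.~Yener, ``Learning an adversary's actions for secret communication,'' arXiv:1807.08670, 2018.

\bibitem{Freund1997}
Y.~Freund and R.~E. Schapire, ``A decision-theoretic generalization of on-line learning and an application to boosting,'' \emph{J. Comput. Syst. Sci.}, vol.~55, no.~1, pp. 119--139, 1997.

\bibitem{Merhav1994}
N.~Merhav, G.~Kaplan, A.~Lapidoth, and S.~Shamai, ``On information rates for mismatched decoders,'' \emph{IEEE Trans. Inf. Theory}, vol.~40, no.~6, pp. 1953--1967, 1994.

\bibitem{Lomnitz2012}
Y.~Lomnitz and M.~Feder, ``Communication over individual channels -- a general framework,'' arXiv:1203.1406, 2012.

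\bibitem{Hou2013}
J.~Hou and G.~Kramer, ``Informational divergence approximations to product distributions,'' arXiv:1302.0215, 2013.

\bibitem{Hayashi2006}
M.~Hayashi, ``General nonasymptotic and asymptotic formulas in channel resolvability and identification capacity and their application to the wiretap channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~4, pp. 1562--1575, 2006.

\bibitem{Ahlswede1978}
R.~Ahlswede, ``Elimination of correlation in random codes for arbitrarily varying channels,'' \emph{Z. Wahrscheinlichkeitstheorie verw. Gebiete}, vol.~44, pp. 159--175, 1978.

\bibitem{Hoeffding1963}
W.~Hoeffding, ``Probability inequalities for sums of bounded random variables,'' \emph{J. Amer. Statist. Assoc.}, vol.~58, no.~301, pp. 13--30, 1963.

\bibitem{Azuma1967}
K.~Azuma, ``Weighted sums of certain dependent random variables,'' \emph{T\^ohoku Math. J.}, vol.~19, no.~3, pp. 357--367, 1967.

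\bibitem{Lapidoth2013}
A.~Lapidoth and Y.~Steinberg, ``The multiple-access channel with causal side information: Common state,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~1, pp. 32--50, 2013.
\end{thebibliography}

\end{document}
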